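# Huang's theorem on the node, by counting bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang factorized the generating function for pairs of matrices over $\mathbb F_q$ with $AB=BA=0$. From this he determined the Cohen–Lenstra series of the node $\mathbb F_q[[u,v]]/(uv)$, its poles, and its values at $\pm1$. We obtain the factorization from a single double count of bases adapted to $\ker A$ and $\operatorname{im}A$, and deduce the full theorem. The proof uses no partitions, Jordan forms or sheaves.

## 1. The theorem

Fix a prime power $q$ and put $t=1/q$. For $0\le n\le\infty$ write
$$(a;s)_n=\prod_{0\le r<n}(1-as^r),\qquad (a)_n=(a;t)_n .$$
Let $g_n=|\mathrm{GL}_n(\mathbb F_q)|=q^{n^2}(t)_n$.

Throughout, a *pair* means a pair $(A,B)$ of operators on $V=\mathbb F_q^n$ with $AB=BA=0$. Let $p_n$ be the number of pairs, and $\nu_n$ the number in which both operators are nilpotent. For $R=\mathbb F_q[[u,v]]/(uv)$, put
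$$\widehat Z_R(x)=\sum_M\frac{x^{\dim_{\mathbb F_q}M}}{|\operatorname{Aut}M|},$$
where $M$ runs over the isomorphism classes of $R$-modules of finite cardinality. Finally, let
$$H(x)=\sum_{k\ge0}\frac{t^{k^2}x^{2k}}{(t)_k}\,(t^{k+1}x)_\infty .$$

**Theorem** (Huang [3, Theorems 1.1 and 1.2]).

**(a)** As power series, $\displaystyle\sum_{n\ge0}\frac{p_n}{g_n}x^n=\frac{H(x)}{(x)_\infty^2}$.

**(b)** As power series, $\displaystyle\widehat Z_R(x)=\sum_{n\ge0}\frac{\nu_n}{g_n}x^n=\frac{H(x)}{(tx)_\infty^2}$.

**(c)** The function $H$ is entire, and $\widehat Z_R$ continues meromorphically to $\mathbb C$. Its poles are exactly $q,q^2,q^3,\dots$, and each is double.

**(d)** $\widehat Z_R(1)=1/(t)_\infty^2$ and $\widehat Z_R(-1)=1/(-t^2;t^2)_\infty$.

### Previous proofs

The substance of the theorem is the factorization in (a) and (b).

Huang [3] observes that, for fixed $A$, the possible $B$ are the linear maps $V/\operatorname{im}A\to\ker A$. He counts pairs by the rank of $A$, which gives an unfactored series. To factor it, he rewrites it as a sum over partitions with zero parts allowed, weighted by the area outside the Durfee square. He then dissects each partition along its first two Durfee squares and sums again. He passes from (a) to (b) by an Euler product for coherent sheaves.

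Fulman and Guralnick [2] prove the nilpotent formula in (b) by summing over Jordan types. Their calculation is short, but it rests on three further results:

- Fulman's Markov chain description of the Cohen–Lenstra measure on partitions;
- the structure of the centralizer of a nilpotent matrix modulo its radical;
- the Fine–Herstein count of nilpotent matrices.

For unrestricted pairs they obtain the unfactored series.

Later work treats wider families with more machinery. Huang [4] counts commuting matrices with $A^bB=0$ using modules over a polynomial ring. Huang and Jiang [5] treat the singularities $v^2=u^h$ through limits of Quot zeta functions.

### What is new

We sort pairs by $\dim(\ker A\cap\operatorname{im}A)$ as well as by the rank of $A$. One double count then gives the size of each class as a product, and this product is already the general term of $H(x)/(x)_\infty^2$. So the factorization step disappears. We need neither the partition argument of [3], nor the three inputs of [2], nor the formula for the number of matrices of given rank.

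We keep Huang's observation about $B$. Section 3 is an elementary matrix form of his Euler product, using the standard Fitting decomposition. The short deduction of (c) and (d) in Section 4 follows his.

Besides linear algebra, parts (a)–(c) use only the $q$-binomial theorem,
$$\sum_{j\ge0}\frac{(a)_j}{(t)_j}\,x^j=\frac{(ax)_\infty}{(x)_\infty}.\tag{1}$$
Part (d) also uses two identities of Euler,
$$\sum_{k\ge0}\frac{t^{k^2}}{(t)_k^2}=\frac1{(t)_\infty},\qquad\sum_{k\ge0}\frac{t^{k^2}}{(t^2;t^2)_k}=(-t;t^2)_\infty .\tag{2}$$
All three are in [1, §2.2], and the appendix proves each in a few lines.

## 2. The double count: proof of (a)

Say that a pair has *type* $(i,j,k)$ if $K=\ker A$ and $I=\operatorname{im}A$ satisfy
$$\dim(K\cap I)=k,\qquad \dim K=k+i,\qquad \dim I=k+j .$$
By rank–nullity, $n=(k+i)+(k+j)$. Let $N_{ijk}$ be the number of pairs of this type.

**Proposition.** For all $i,j,k\ge0$, with $n=2k+i+j$,
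$$\frac{N_{ijk}}{g_n}=\frac{t^{k^2}}{(t)_k}\cdot\frac1{(t)_i}\cdot\frac{(t^{k+1})_j}{(t)_j}.$$

*Proof.* Cut each ordered basis of $V$ into consecutive blocks $E_1,E_2,E_3,E_4$ of lengths $k,i,j,k$. Call the basis *adapted* to a pair if
$$K=\langle E_1,E_2\rangle,\qquad I=\langle E_1,E_3\rangle .$$
In that case $K\cap I=\langle E_1\rangle$, so the pair has type $(i,j,k)$. We count pairs together with an adapted basis in two ways.

*Basis first.* There are $g_n$ bases, and each prescribes $K$ and $I$. Then $A$ is given by an arbitrary isomorphism $V/K\to I$. The equations $AB=BA=0$ say that $B$ has image in $K$ and kills $I$, so $B$ is given by an arbitrary linear map $V/I\to K$. The total is
$$g_n\cdot q^{(k+j)^2}(t)_{k+j}\cdot q^{(k+i)^2}.\tag{3}$$

*Pair first.* In a space of dimension $d$, an independent list of $d-c$ vectors extends to an ordered basis in
$$(q^d-q^{d-c})\cdots(q^d-q^{d-1})=q^{cd}(t)_c$$
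ways. Choose a basis $E_1$ of $K\cap I$. Extend it by $E_2$ to a basis of $K$, and by $E_3$ to a basis of $I$. Then $E_1,E_2,E_3$ is automatically a basis of $K+I$. Extend it by $E_4$ to a basis of $V$. The total is
$$N_{ijk}\cdot q^{k^2}(t)_k\cdot q^{i(k+i)}(t)_i\cdot q^{j(k+j)}(t)_j\cdot q^{kn}(t)_k.\tag{4}$$

Equate (3) and (4). Since $kn=k(k+i)+k(k+j)$, all the powers of $q$ cancel except $q^{k^2}$. Since $(t)_{k+j}=(t)_k(t^{k+1})_j$, the formula follows. ∎

Now multiply by $x^{2k+i+j}$ and sum over all $i,j,k\ge0$. By (1) with $a=0$ and with $a=t^{k+1}$,
$$\sum_{n\ge0}\frac{p_n}{g_n}x^n=\sum_{k\ge0}\frac{t^{k^2}x^{2k}}{(t)_k}\cdot\frac1{(x)_\infty}\cdot\frac{(t^{k+1}x)_\infty}{(x)_\infty}=\frac{H(x)}{(x)_\infty^2}.$$
This proves (a).

## 3. Removing the invertible parts: proof of (b)

A finite $R$-module is a finite-dimensional vector space on which $u,v$ act as nilpotent operators with $uv=vu=0$. The isomorphism classes in dimension $n$ are therefore the conjugation orbits of $\mathrm{GL}_n(\mathbb F_q)$ on nilpotent pairs. The orbit of $M$ has $g_n/|\operatorname{Aut}M|$ elements, which gives the first equality in (b).

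Given any pair, apply Fitting's lemma to $A$, and then to $B$ on $\ker A^n$. Since $A$ and $B$ commute, this gives a decomposition
$$V=V_A\oplus V_B\oplus V_0$$
stable under both operators, with $A$ invertible on $V_A$, $B$ invertible on $V_B$, and both nilpotent on $V_0$. The relations force $B=0$ on $V_A$ and $A=0$ on $V_B$. Such a decomposition is unique, because necessarily
$$V_A=\operatorname{im}A^n,\qquad V_B=\operatorname{im}B^n,\qquad V_0=\ker A^n\cap\ker B^n .$$

So a pair amounts to a decomposition of $V$ into three summands, an invertible operator on each of the first two, and a nilpotent pair on the third. There are $g_n/(g_ag_bg_c)$ decompositions with dimensions $a,b,c$. Hence
$$p_n=\sum_{a+b+c=n}\frac{g_n}{g_ag_bg_c}\,g_a\,g_b\,\nu_c,
\qquad\text{that is,}\qquad
\sum_{n\ge0}\frac{p_n}{g_n}x^n=\frac{\widehat Z_R(x)}{(1-x)^2}.$$
As $(x)_\infty=(1-x)(tx)_\infty$, part (b) follows from (a).

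## 4. Poles and values: proof of (c) and (d)

On the disc $|x|\le\rho$, the $k$-th term of $H$ has modulus at most $t^{k^2}\rho^{2k}(-\rho)_\infty/(t)_\infty$. These bounds are summable. By Weierstrass's theorem, $H$ is entire and its Taylor series is the formal sum defining it.

The entire function $(tx)_\infty$ has simple zeros at $x=q^m$ for $m\ge1$, and no other zeros. At $x=q^m$, the $k$-th term of $H$ is zero for $k<m$ and positive for $k\ge m$. So $H(q^m)>0$, and (c) follows from (b).

In particular, the series $\widehat Z_R$ converges for $|x|<q$, where (b) reads
$$\widehat Z_R(x)=\frac1{(tx)_\infty}\sum_{k\ge0}\frac{t^{k^2}x^{2k}}{(t)_k(tx)_k}.$$
Put $x=\pm1$ and apply (2), noting that $(t)_k(-t)_k=(t^2;t^2)_k$. We get
$$\widehat Z_R(1)=\frac1{(t)_\infty^2},\qquad
\widehat Z_R(-1)=\frac{(-t;t^2)_\infty}{(-t;t)_\infty}=\frac1{(-t^2;t^2)_\infty}.$$
This proves (d) and completes the proof of the theorem. ∎

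**Remark.** The proof explains each term of $H$. Since $\dim(\ker A\cap\operatorname{im}A)=\operatorname{rank}A-\operatorname{rank}A^2$, the $k$-th term of $H$, divided by $(x)_\infty^2$, enumerates the pairs with $\operatorname{rank}A-\operatorname{rank}A^2=k$.

The same index occurs in both earlier proofs. In [2], for nilpotent $A$, it is the number of Jordan blocks of size at least $2$, and its distribution comes from the Markov chain. In [3], the numbers $k+i$ and $k$ appear as the sides of the two Durfee squares of an auxiliary partition. The Proposition shows that the sum reached there by dissection counts pairs term by term.

## Appendix: the classical identities

These standard arguments are included to make the paper self-contained.

*Identity (1).* The series $f(x)=(ax)_\infty/(x)_\infty=\sum c_jx^j$ satisfies $(1-x)f(x)=(1-ax)f(tx)$. Thus $c_0=1$ and $(1-t^j)c_j=(1-at^{j-1})c_{j-1}$, so $c_j=(a)_j/(t)_j$.

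*First identity in (2).* For $m\ge0$ let
$$S_m=\sum_{k\ge0}\frac{t^{k(k+m)}}{(t)_k(t)_{k+m}}.$$
Split the $k$-th term using $1=(1-t^k)+t^k$, and replace $k$ by $k+1$ in the first resulting sum. This gives
$$S_m=\sum_{k\ge0}\frac{t^{k(k+m+1)}\bigl(t^{k+m+1}+(1-t^{k+m+1})\bigr)}{(t)_k(t)_{k+m+1}}=S_{m+1}.$$
Since $S_m=1/(t)_m+O(t^m)$, letting $m\to\infty$ gives $S_0=1/(t)_\infty$.

*Second identity in (2).* The entire function $f(x)=(-tx;t^2)_\infty=\sum c_kx^k$ satisfies $f(x)=(1+tx)f(t^2x)$. Thus $c_0=1$ and $(1-t^{2k})c_k=t^{2k-1}c_{k-1}$, so $c_k=t^{k^2}/(t^2;t^2)_k$. Put $x=1$.
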